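\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{Longest Subsequences with a Given Number of Runs Up and Down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\maketitle

\begin{abstract}
We study the longest subsequence with at most $s$ runs up and down in a random permutation of $[n]$. Its length obeys the Tracy--Widom law when $s=o(n^{1/5})$, and is Gaussian, with explicit centering and scale, when $n^{1/5}\ll s\ll n$. When $s$ is proportional to $n$, the limiting length is an explicit piecewise linear function of $s$, and we find the Gaussian law on each piece.
\end{abstract}

\section{Introduction}
A \textit{run} of a sequence of distinct numbers is a maximal monotone stretch of consecutive terms. We always take the first run to be a run up, so a sequence that opens with a descent is charged for an initial run of one term. For a permutation $w$, let $\ell_s(w)$ be the greatest length of a subsequence having at most $s$ runs. Such a subsequence is one that can be cut into $s$ blocks, possibly empty, that alternately increase and decrease. For example, $w=(47158263)$ has six runs, its subsequence $4715863$ has four, and we have
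\[
\begin{array}{c|cccccc}
s&1&2&3&4&5&6\\ \hline
\ell_s(w)&3&5&5&7&7&8
\end{array}
\]
We write $\ell(n,s)$ for $\ell_s(w)$ when $w$ is a uniformly random permutation of $[n]$.

This statistic joins two classical ones. At one end, $\ell(n,1)$ is the length of the longest increasing subsequence, whose limit law was found by Baik, Deift and Johansson \cite{bdj}. At the other, $\ell(n,s)=n$ exactly when the whole permutation has at most $s$ runs. The probability of that event is given by the formula of Canfield and Wilf \cite{cw}, and the number of runs is asymptotically normal. For the cases in between, Steele \cite{steele} proved that $\E\,\ell(n,s)\sim2\sqrt{ns}$ when $s$ is fixed. We know of no earlier limit law for any fixed $s\ge3$, nor of any treatment of growing $s$. The earlier work is described in section \ref{sec:surv}.

Our method is to drop the bound on the number of runs, and to charge a price $N/2$ for each run instead. The problem then becomes one about $N$ particles on a circle, whose stationary law we are able to find. Put
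\begin{equation}\label{eq:mu}
\mu(n,s)=\min_{N=0,1,2,\dots}\left(\frac{2n}{N+2}+\frac{Ns}{2}\right),
\end{equation}
which is $2\sqrt{ns}-s+O(s^{3/2}n^{-1/2})$ for $s\le n$. We will prove that
\begin{itemize}
\item if $s=o(n^{1/5})$, then
\[\frac{\ell(n,s)-2\sqrt{ns}}{(ns)^{1/6}}\ \Longrightarrow\ \mbox{the GUE Tracy--Widom law;}\]
\item if $s/n^{1/5}\to\infty$ and $s/n\to0$, then
\[\frac{\ell(n,s)-\mu(n,s)}{(\pi/8)^{1/4}\,n^{1/8}s^{3/8}}\ \Longrightarrow\ \mbox{the standard normal law;}\]
\item if $s/n$ tends to a point strictly between $\frac{4}{(N+2)(N+3)}$ and $\frac{4}{(N+1)(N+2)}$, where $N\ge1$, then $(\ell(n,s)-\mu(n,s))/\sqrt n$ is asymptotically normal with mean $0$ and variance
\begin{equation}\label{eq:sigma}
\sigma_N^2=\frac{2}{(N+2)(2N+3)}\left(\frac{4^{N+1}}{\binom{2N+2}{N+1}}-\frac{3N+4}{N+2}\right).
\end{equation}
\end{itemize}
The last statement begins as follows.
\[
\begin{array}{c|ccc}
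N&\mbox{range of }s/n&\mu(n,s)&\sigma_N^2\\ \hline
1&(1/3,\,2/3)&2n/3+s/2&2/45\\
2&(1/5,\,1/3)&n/2+s&1/20\\
3&(2/15,\,1/5)&2n/5+3s/2&74/1575
\end{array}
\]
At the boundaries between these ranges, and when $s$ is of exact order $n^{1/5}$, we bound the fluctuations but do not identify their law. Taken together, the results show that $\ell(n,s)$ lies within $O((ns)^{1/6}+n^{1/8}s^{3/8})$ of $\mu(n,s)$, in probability, uniformly for $1\le s\le n$.

\section{Outline of this paper}
In section \ref{sec:unfold} we turn a subsequence with $s$ runs into an increasing path, by reflecting the unit interval repeatedly. In section \ref{sec:stat} we find the stationary law of the associated particle system. The proof is a bijection: we mark a run of a zigzag, and erase either its top or its bottom. This produces the term $2n/(N+2)$ of (\ref{eq:mu}). In section \ref{sec:sigma} a count of lattice walks produces (\ref{eq:sigma}).

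Section \ref{sec:few} treats few runs. No determinantal formula for our problem is needed there. We show that the reflected problem is stochastically smaller than the ordinary increasing subsequence problem, and that under stationary initial conditions the two have nearly equal means. This forces their limit laws to agree. Section \ref{sec:many} treats many runs, by proving a central limit theorem for each price $N$ and then minimizing over $N$.

Throughout, $C$ is a constant that may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm. The symbols $O_P$ and $o_P$ denote bounds in probability.

\section{Unfolding the runs}\label{sec:unfold}
We take for our permutation the pattern of $Y_1,\dots,Y_n$, where the \textit{letters} $Y_t$ are independent and uniform on $(0,1)$. Let $R(y)=\{y,-y\}+2\Z$. Let $\chi_y(a,b)$ be $1$ if the interval $(a,b]$ meets $R(y)$, and $0$ otherwise. For real $a\le b$ and integers $m<n$ define
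\[
L_{m,n}(a,b)=\max\sum_{t=m+1}^n\chi_{Y_t}(\gamma_{t-1},\gamma_t),
\]
where the maximum is over all $a=\gamma_m\le\gamma_{m+1}\le\dots\le\gamma_n=b$. For $a>b$ the value is $-\infty$.

Thus $L_{m,n}(a,b)$ is the length of the longest chain of points $(t,\theta)$, strictly increasing in both coordinates, with $m<t\le n$ and $\theta\in R(Y_t)\cap(a,b]$. The positive elements of $R(y)$ are $y,\,2-y,\,2+y,\dots$, one in each unit interval, and they alternately increase and decrease with $y$. Hence
\[\ell(n,s)=L_{0,n}(0,s).\]
We use this to define $\ell(n,s)$ for real $s$ as well. Note that $L_{m,n}(a+2,b+2)=L_{m,n}(a,b)$. Note also that reversing time and changing the sign of $\theta$ preserves the law of the set of points.

\begin{lemma}\label{lem:cross}
If $a\le a'\le b\le b'$, then $L=L_{m,n}$ satisfies
\[L(a,b)+L(a',b')\ge L(a,b')+L(a',b).\]
\end{lemma}
\noindent\textbf{Proof.} Take optimal paths $\gamma$ from $a$ to $b'$ and $\gamma'$ from $a'$ to $b$. Let $t>m$ be the first time at which $\gamma_t\ge\gamma'_t$. Then $\gamma_{t-1}\le\gamma'_{t-1}\le\gamma'_t\le\gamma_t$. Exchange the two paths from time $t$ onward. The two new intervals at step $t$ have the two old ones as their union and intersection, so the total score does not fall. $\Box$

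\section{Finding the stationary law}\label{sec:stat}
A \textit{profile of degree} $N\ge1$ is a nondecreasing, right-continuous function $h:\mathbb{R}\to\Z$ with $h(\theta+2)=h(\theta)+N$. Its jumps will be called \textit{particles}. A letter $y$ acts on profiles by
\[T_yh(b)=\max_{a\le b}\{h(a)+\chi_y(a,b)\}.\]
If $h_t=T_{Y_t}h_{t-1}$ for each $t$, then
\begin{equation}\label{eq:evolve}
h_n(b)=\max_{a\le b}\{h_m(a)+L_{m,n}(a,b)\}.
\end{equation}
Almost surely $R(y)$ contains no particle. Then $T_y$ adds $1$ to $h$ between each point of $R(y)$ and the next particle to its right. In other words, if the gap to the left of a particle meets $R(y)$, the particle jumps to the leftmost point of $R(y)$ in that gap.

A \textit{zigzag of size} $N$ consists of numbers $0<z_1<\dots<z_{N+1}<1$, together with a sign $w_i$ on each of the $N$ gaps $(z_i,z_{i+1})$. It determines a profile with $h(0)=0$, by the rule that the $i$th gap contributes
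\[
\mbox{a particle at }z_{i+1}\mbox{ if }w_i=+,\qquad\mbox{a particle at }-z_i\mbox{ if }w_i=-,
\]
along with its translates by $2\Z$. Let $\nu_N$ be the law of this profile when the $z$'s are $N+1$ independent uniform points, sorted, and the signs are independent and fair. Put $c_N=2/(N+2)$.

\begin{theorem}\label{thm:stat}
Let $h$ have law $\nu_N$, and let $Y$ be an independent letter. Write $T_Yh=h'+A$, where $h'(0)=0$ and $A\in\{0,1\}$. Then $h'$ has law $\nu_N$, and $\Prob(A=1)=c_N$. Given that $A=1$, the profile $h'$ is distributed as a $\nu_{N+1}$ profile from which the first particle to the right of $0$, and its translates, have been removed.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:stat}}
Consider a zigzag of size $N+1$, with points $\zeta_1<\dots<\zeta_{N+2}$ and signs $v_1,\dots,v_{N+1}$. Picture it as a broken line that rises over the plus gaps and falls over the minus gaps. Mark one of its runs, that is, one maximal block of equal signs. The marked run has two endpoints, a top and a bottom.

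To \textit{erase} an endpoint we delete it from the zigzag. If it is $\zeta_1$ or $\zeta_{N+2}$, its gap disappears. Otherwise its two gaps merge, and the new gap receives the sign of the marked run. Let $x$ be the zigzag obtained by erasing the top $y$, and $x'$ the one obtained by erasing the bottom $y'$.

The pair $(x,y)$ determines the marked zigzag. If $y$ lies in a gap of $x$, we split that gap into $+,-$ and mark the run next to $y$ that has the sign of the old gap. If $y$ lies to the left or to the right of all of $x$, we give the new gap the sign $-$ or $+$ respectively, and mark its run. So, for fixed $\zeta$, the marked zigzags are in bijection with the $2^N(N+2)$ pairs $(x,y)$ on these points. In the same way they are in bijection with the pairs $(x',y')$. Hence if $x$ is a random zigzag and $y$ is an independent letter, then $x'$ has the same law as $x$.

We claim that $T_y$ carries the particles of $x$ to those of $x'$. Shifting the real line by $1$ has the effect of reflecting the broken line from left to right. We may therefore assume that the marked run rises, say from $\zeta_i$ to $y=\zeta_j$. Let $\Pi$ be the set of particles of $(\zeta,v)$, modulo $2$. The particles of $x'$ are $\Pi\setminus\{q\}$, where $q=-\zeta_{i-1}$ if $i>1$, and $q=\zeta_2$ if $i=1$. In either case $q$ is the first particle of $\Pi$ to the right of $-y$. There are three possibilities.
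\begin{enumerate}
\item ($j=N+2$) The particles of $x$ are $\Pi\setminus\{y\}$. None of them lies in $[y-2,-y]$, so $q$ jumps to $y-2$.
\item ($j<N+2$ and $q\ne y$) The particles of $x$ are those of $\Pi$, with the pair $\pm y$ replaced by $\zeta_{j+1}$. Then $\zeta_{j+1}$ jumps to $y$, and $q$ jumps to $-y$.
\item ($j<N+2$ and $q=y$) The particles of $x$ are as in the previous case. Now $-y$ and $y$ both lie in the gap to the left of $\zeta_{j+1}$, which jumps to $-y$.
\end{enumerate}
Each time the result is $\Pi\setminus\{q\}$. This proves the claim, and so $h'$ has law $\nu_N$.

Next, $A=1$ exactly when $x$ has no particle in $(-y,0]$. Let $\zeta_i$ be the left end of the marked run, which may now rise or fall. If $i>1$, then $x$ has a particle at $-\zeta_{i-1}\in(-y,0]$. If $i=1$, it has none in that interval. Thus $A=1$ exactly when the first run is the marked one. This happens for $2^{N+1}$ of the $2^N(N+2)$ marked zigzags, once for each sign sequence $v$.

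Finally, erasing the bottom of the first run removes the particle $\zeta_{j+1}$ if $v_j$ is the first plus sign. It removes $2-\zeta_{N+1}$ if there is no plus sign. In both cases this is the first particle to the right of $0$. $\Box$

\subsection{The shape of a stationary profile}
\begin{lemma}\label{lem:iid}
Let $h$ have law $\nu_N$, and let $a$ be real. One can construct independent uniform variables $U_1,\dots,U_N$ on $(0,1)$ such that
\[\Bigl|h(a+\theta)-h(a)-\sum_{i=1}^N\lfloor\theta/2+U_i\rfloor\Bigr|\le4\qquad\mbox{for all }\theta.\]
\end{lemma}
\noindent\textbf{Proof.} Choose one more fair sign $w_0$. The numbers $w_{i-1}z_i$, for $1\le i\le N+1$, form an independent uniform sample from $(-1,1)$. On $[-1,1]$ their counting function, taken to vanish at $0$, differs from $h$ by at most $1$. Discard one of them at random, and extend the others with period $2$. The resulting counting function is within $2$ of $h$ everywhere, and its increments from any point $a$ have the stated form. $\Box$

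Let $\omega(h)$ be the supremum minus the infimum of the periodic function $h(\theta)-N\theta/2$. By Lemma \ref{lem:iid} and the standard maximal inequalities for an empirical distribution function, a $\nu_N$ profile satisfies
\begin{equation}\label{eq:osc}
\|\omega(h)\|_p\le C_p\sqrt N,\qquad
\E\sup_{|\theta|\le x}\Bigl(h(a+\theta)-h(a)-\frac{N\theta}2\Bigr)^2\le C(1+Nx).
\end{equation}
We call the evolution $h_t$ \textit{stationary} if $h_0$ has law $\nu_N$, up to an added constant, and is independent of the letters. In that case Theorem \ref{thm:stat} gives
\begin{equation}\label{eq:mean}
\E\bigl(h_n(b)-h_0(a)\bigr)=c_Nn+N(b-a)/2+O(1).
\end{equation}

\section{The constant $\sigma_N^2$}\label{sec:sigma}
Let $k$ be a \textit{mirror profile} of degree $N$. By this we mean that $k(0)=0$, and that the particles of $k$ are the negatives of those of a $\nu_N$ profile. For any profile $h$ of degree $N$ put
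\[\Psi(h)=\E\max_\theta\{h(\theta)-k(\theta)\},\]
the expectation being over $k$ alone.

\begin{theorem}\label{thm:mart}
For any initial profile, $M_t=\Psi(h_t)-c_Nt$ is a martingale whose steps are at most $1$ in absolute value. If the evolution is stationary, each step has the variance $\sigma_N^2$ given by (\ref{eq:sigma}).
\end{theorem}
Observe that $\sigma_N^2>0$ for $N\ge1$, and that $\sigma_N^2\sim\sqrt\pi\,N^{-3/2}$ by Stirling's formula.

\subsection{A count of lattice walks}
\begin{lemma}\label{lem:walk}
Let $h$ have law $\nu_J$, where $J\ge N$, and let $k$ be an independent mirror profile of degree $N$. For each integer $d>J-N$,
\[\Prob\Bigl(\max_{[0,2]}\,(h-k)\ge d\Bigr)=2\binom{J+N+1}{J-d}\Big/\binom{J+N+2}{J+1}.\]
\end{lemma}
\noindent\textbf{Proof.} Label each point of the two underlying zigzags with the sign of the gap to its right. For the moment, label the last point of each zigzag $+$. Reading all the points from left to right, we obtain a word in the symbols $\mathsf a^\pm$ (points of $h$) and $\mathsf b^\pm$ (points of $k$). As we read, we keep the running counts
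\[X=\#\mathsf a^+-\#\mathsf b^-,\qquad X'=\#\mathsf b^+-\#\mathsf a^-.\]

Put $D=h-k$, and let $y$ increase from $0$ to $1$. The function $D(y)$ starts at $0$ and can rise only at an $\mathsf a$. Just after an $\mathsf a$, it equals the value that $X$ had before that symbol. Likewise $D(2-y)$ starts at $J-N$ and can rise only at a $\mathsf b$. Just after a $\mathsf b$, it equals $J-N$ plus the value that $X'$ had before that symbol. So our event is that the word contains a \textit{hit}, meaning an $\mathsf a$ read while $X\ge d$, or a $\mathsf b$ read while $X'\ge d'=d-J+N$.

This event does not depend on the two labels that we fixed. The sign of the final symbol is irrelevant. Suppose that symbol is a $\mathsf b$, the other case being symmetric. The sign of the last $\mathsf a$ can affect only the $\mathsf b$'s that follow it. If one of those is a hit, then $X'\ge d'$ just before the final symbol. At that moment $X-X'=J+1-N$, so $X\ge d+1$. It follows that the last $\mathsf a$ was itself a hit. We may therefore let all the signs be fair, which gives $2^{J+N+2}\binom{J+N+2}{J+1}$ equally likely words.

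Now put $u=(d-X)-(d'-X')$ and $r=(d-X)+(d'-X')$. An $\mathsf a$ lowers $u$ by $1$, and a $\mathsf b$ raises it by $1$. A plus sign lowers $r$ by $1$, and a minus sign raises it by $1$. The word ends at $u=0$. Until the first hit we have $|u|\le r$, and that hit is an $\mathsf a$ read at $u=-r$ or a $\mathsf b$ read at $u=r$.

Let $V_t(j)$ be the number of sequences of $t$ terms $\pm1$ with sum $j$. We claim that, from a state with $|u|\le r$, the number of continuations of length $t\ge1$ that end at $u=0$ and contain a hit is
\[2^{t+1}V_{t-1}(r+1).\]
For $t=1$ both numbers are $0$. For $t\ge2$, consider either choice, $\mathsf a$ or $\mathsf b$, for the next symbol. If it is a hit, then $|u|$ becomes $r+1$, and there are $2^tV_{t-1}(r+1)$ continuations. If it is not, then by induction its two signs contribute $2^t(V_{t-2}(r)+V_{t-2}(r+2))$, which is the same number. This proves the claim. The Lemma is the case $t=J+N+2$, $r=2d-J+N$. $\Box$

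\subsection{Proof of Theorem \ref{thm:mart}}
The operator $T_y^*k(a)=\min_{b\ge a}\{k(b)-\chi_y(a,b)\}$ is the mirror image of $T_y$. By Theorem \ref{thm:stat}, then, $T_Y^*k=k'-A^*$, where $k'$ is again a mirror profile and $\E A^*=c_N$. Since
\[\max(T_yh-k)=\max_{a\le b}\{h(a)+\chi_y(a,b)-k(b)\}=\max(h-T_y^*k),\]
we find that $\E\Psi(T_Yh)=\Psi(h)+c_N$. This is the martingale property. The bound on the steps follows from $h\le T_yh\le h+1$.

In the stationary case, with the notation of Theorem \ref{thm:stat}, a step is $A-c_N+\Psi(h')-\Psi(h)$. Its conditional mean given $h$ is zero, and $h'$ has the same law as $h$. Its variance is therefore
\begin{eqnarray}
\lefteqn{\E(A-c_N+\Psi(h'))^2-\E\Psi(h)^2}\nonumber\\
&=&c_N(1-c_N)+2c_N\bigl\{\E(\Psi(h')\mid A=1)-\E\Psi(h)\bigr\}.\label{eq:gk}
\end{eqnarray}
Put $Q=4^{N+1}/\binom{2N+2}{N+1}$. Summing Lemma \ref{lem:walk} over $d\ge1$, with $J=N$, gives
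\[\E\Psi(h)=Q/2-1.\]
Given that $A=1$, on $[0,2)$ the profile $h'$ has the form $\max(g-1,0)$, where $g$ has law $\nu_{N+1}$. Since $g(2)-k(2)=1$, we have $\max(h'-k)=\max_{[0,2]}(g-k)-1$. Summing Lemma \ref{lem:walk} over $d\ge2$, with $J=N+1$, gives
\[\E(\Psi(h')\mid A=1)=\frac{(N+2)Q-3N-4}{2N+3}.\]
When these two values are substituted in (\ref{eq:gk}), the result is (\ref{eq:sigma}). $\Box$

\section{Few runs}\label{sec:few}
\begin{theorem}\label{thm:few}
Let $s=s(n)\ge1$ be real. If $s=O(n^{1/5})$, then
\[\frac{\ell(n,s)-2\sqrt{ns}}{(ns)^{1/6}}\]
is bounded in probability. If $s=o(n^{1/5})$, it converges in distribution to the GUE Tracy--Widom law.
\end{theorem}

We may suppose that the letters arrive at the times of a Poisson process of rate $1$ on $[0,n]$. Indeed, running that process for the times $n\pm\sqrt n\log n$ brackets $\ell(n,s)$ with probability tending to $1$. This changes $2\sqrt{ns}$ by $O(\sqrt s\log n)$, which is $o((ns)^{1/6})$.

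In this section $L(a,b)$ and $h_n$ refer to the Poisson version. Lemma \ref{lem:cross}, stationarity, and (\ref{eq:mean}) remain valid. We study $L(a_0,b_0)$, where $b_0=a_0+s$ and $a_0=a_0(n)$ is arbitrary, so that the reflection symmetry of section \ref{sec:unfold} is available.

Let $L'(a,b)$ be the length of the longest increasing chain in a Poisson point process of unit intensity on $[0,n]\times(a,b]$. We will use two known facts about it.
\begin{enumerate}
\item (Baik, Deift and Johansson \cite{bdj}) As $ns\to\infty$, the variable $(L'(0,s)-2\sqrt{ns})/(ns)^{1/6}$ converges in distribution to the GUE Tracy--Widom law.
\item (The stationary Hammersley process \cite{ad,cg1,cg2}) Let $\eta$ be the counting function of an independent Poisson process of rate $\rho$ on the line, with $\eta(0)=0$. Put $H(b)=\sup_{a\le b}\{\eta(a)+L'(a,b)\}$. Then the increments of $H$ again form a Poisson process of rate $\rho$, and $\E H(b)=\rho b+n/\rho$. Moreover the variance of $H(n/\rho^2)$ is $O((n/\rho)^{2/3})$ as $n/\rho\to\infty$ \cite[Corollary 4.3]{cg2}.
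\end{enumerate}

\subsection{Two comparisons}
\begin{lemma}\label{lem:slep}
For any fixed profile $g$, the variable $\sup_a\{g(a)+L(a,b)\}$ is stochastically at most $\sup_a\{g(a)+L'(a,b)\}$. Also $L(a,b)$ is stochastically at most $L'(a,b)$.
\end{lemma}
\noindent\textbf{Proof.} By monotone convergence we may confine $a$ to a bounded interval $I$ with right end $b$. For $0\le\lambda\le1$, let rows $\{t\}\times R(y)$ arrive with intensity $\lambda\,dt\,dy$. Independently, let single points $(t,\theta)$, with $\theta\in I$, arrive with intensity $(1-\lambda)\,dt\,d\theta$.

Let $\mathcal A$ be the event that the quantity in question, computed from all these points, exceeds a given number. Call a row or a point \textit{pivotal} if $\mathcal A$ fails but would hold were it added. By the differentiation formula for Poisson processes \cite[Chapter 19]{lp}, $d\,\Prob(\mathcal A)/d\lambda$ equals
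\[\int_0^n\Bigl(\int_0^1\Prob(\{t\}\times R(y)\mbox{ is pivotal})\,dy-\int_I\Prob((t,\theta)\mbox{ is pivotal})\,d\theta\Bigr)dt.\]
A chain uses at most one point of any row, so a pivotal row contains a pivotal point. Also $\int_0^1\sum_{\theta\in R(y)}f(\theta)\,dy=\int f(\theta)\,d\theta$ for every $f\ge0$. Hence the derivative is at most $0$. $\Box$

\begin{lemma}\label{lem:round}
Let $h$ have law $\nu_N$, and let $\eta$ be a Poisson counting function of rate $N/2$. Suppose that both are independent of $L'$, and normalize both to vanish at $a_0$. Then for every integer $x$,
\[\E\max\bigl(x,\sup_a\{h(a)+L'(a,b_0)\}\bigr)\le\E\max\bigl(x,\sup_a\{\eta(a)+L'(a,b_0)\}\bigr)+4.\]
\end{lemma}
\noindent\textbf{Proof.} Move the origin to $a_0$. Let $\Lambda$ be a function with values in $\Z\cup\{-\infty\}$. Let $U$ be uniform on $(0,1)$, and let $\eta_1$ be a Poisson counting function of rate $1/2$ with $\eta_1(0)=0$. Since $\E\lfloor z+U\rfloor=z$ and $\E\eta_1(a)=a/2$, we have
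\[\E\sup_a\{\lfloor a/2+U\rfloor+\Lambda(a)\}\le\sup_a\{a/2+\Lambda(a)\}\le\E\sup_a\{\eta_1(a)+\Lambda(a)\}.\]
Take $\Lambda(a)=L'(a,b_0)$, except that $\Lambda(0)=\max(x,L'(0,b_0))$. Replace $h$ by the sum in Lemma \ref{lem:iid}, at a cost of $4$. Then use the displayed inequality to replace the $N$ terms of that sum, one at a time, by independent copies of $\eta_1$. At each step the remaining terms are conditioned on and absorbed into $\Lambda$. $\Box$

\subsection{Changing the scale}
Put
\[\rho=\sqrt{n/s},\qquad\tau=(ns)^{1/6},\qquad\xi=s/\tau=(s^5/n)^{1/6}.\]
Then $\rho s=n/\rho=\tau^3$ and $\rho\xi=\tau^2$. Our hypothesis says that $\xi$ is bounded, and constants may depend on its bound. Define
\[\cL(u,v)=\tau^{-1}\bigl\{L(a_0+u\xi,\,b_0+v\xi)-2\tau^3-\tau^2(v-u)\bigr\},\]
and define $\cL'$ from $L'$ in the same way.

For fixed real $r$, let $h^r$ be a stationary evolution, with $h_0^r(a_0)=0$, whose degree $N$ is the integer nearest to $2\rho(1+r/\tau)$. Set
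\begin{eqnarray*}
B_r(u)&=&\tau^{-1}\{h_0^r(a_0+u\xi)-\tau^2u\},\\
X_r&=&\sup_u\{B_r(u)+\cL(u,0)\}\ =\ \tau^{-1}\{h_n^r(b_0)-2\tau^3\}.
\end{eqnarray*}
Let $X_r'$ be the same supremum with $\cL'$ in place of $\cL$. In what follows the constants do not depend on $r$, provided that $n$ is large in terms of $r$.

We may write $B_r(u)=(r+o(1))u+\beta_r(u)$, where by (\ref{eq:osc})
\begin{equation}\label{eq:beta}
\E\sup_{|u|\le x}\beta_r(u)^2\le C(x+\tau^{-2}).
\end{equation}
Summing Chebyshev's inequality over dyadic ranges of $u$, we get
\begin{equation}\label{eq:W}
\Prob(W_r>y)\le C/y\quad(y\ge1),\qquad\mbox{where }W_r=\sup_u\{|\beta_r(u)|-|u|/4\}.
\end{equation}
By stationarity, the same estimates hold for
\[\tilde B_r(v)=\tau^{-1}\{h_n^r(b_0+v\xi)-h_n^r(b_0)-\tau^2v\}.\]

Now $2n/N+Ns/2=2\tau^3+(r^2+o(1))\tau$, and $c_Nn=2n/N-(1+o(1))s$. So (\ref{eq:mean}) gives
\[\E X_r=r^2-\xi+o(1).\]
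Consider also the stationary Hammersley process of rate $N/2$. Its height $H(s)$, rescaled like $X_r$, has mean $r^2+o(1)$. Its standard deviation is at most $C(1+\sqrt{|r|})$, because $H(s)$ differs from $H(4n/N^2)$ by a Poisson increment of variance $(2|r|+o(1))\tau^2$.

Lemmas \ref{lem:slep} and \ref{lem:round} therefore bound $\E(X_r-r^2)^+$ by $C(1+\sqrt{|r|})$. Lemma \ref{lem:round}, with $x=0$, also gives $\E X_0'\le o(1)$. Combining these bounds with the value of $\E X_r$, we obtain
\begin{equation}\label{eq:key}
\E|X_r-r^2|\le C(1+\sqrt{|r|}),\qquad \E X_0'-\E X_0\le\xi+o(1).
\end{equation}

\subsection{What happens when the starting point moves?}
\begin{lemma}\label{lem:reg}
For each $\epsilon>0$ there are $\delta>0$ and $K<\infty$ such that, for large $n$, the following hold with probability at least $1-\epsilon$.
\begin{enumerate}
\item $\cL(u,0)\le K-2|u|$ for all $u$.
\item $\cL(u,0)\le\cL(0,0)+K(1+|u|)$ for all $u$.
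\item $\cL(u,0)\le\cL(0,0)+\epsilon$ for $|u|\le\delta$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.} We have $\cL(u,0)\le X_r-B_r(u)$. Take $r=3$ for $u\ge0$, and $r=-3$ for $u\le0$. The first assertion then follows from (\ref{eq:W}) and (\ref{eq:key}).

By reflection it suffices to prove the other two with $\cL(0,v)$ in place of $\cL(u,0)$. (Reflection exchanges the open and closed ends of an interval, which does not affect these bounds.) Let $r\ge1$, and let $u^*$ attain the supremum that defines $X_r$. If $u^*\le0$, then
\[X_r\le X_0+B_r(u^*)-B_0(u^*)\le X_0+W_r+W_0.\]
By (\ref{eq:W}) and (\ref{eq:key}), the probability of this is as small as we please once $r$ is large. Fix such an $r$. Outside that event, $a^*=a_0+u^*\xi$ exceeds $a_0$. Lemma \ref{lem:cross} and (\ref{eq:evolve}) then give, for all $b\ge b_0$,
\[L(a_0,b)-L(a_0,b_0)\le L(a^*,b)-L(a^*,b_0)\le h_n^r(b)-h_n^r(b_0).\]
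In the same way, the maximizer $a^*$ for $h^{-r}$ lies to the left of $a_0$, outside an event of small probability. The same inequalities then hold for $a_0\le b\le b_0$, with $h^{-r}$ in place of $h^r$.

Thus $\cL(0,v)-\cL(0,0)$ is at most $\tilde B_r(v)$ for $v\ge0$, and at most $\tilde B_{-r}(v)$ for $v\le0$. Now apply (\ref{eq:W}) and (\ref{eq:beta}) to $\tilde B_{\pm r}$. $\Box$

\subsection{Proof of Theorem \ref{thm:few}}
Lemma \ref{lem:reg} bounds $\cL(0,0)$ from above. For a lower bound, enlarge $K$ so that $X_0\ge-K$ and $W_0\le K$ also hold with probability near $1$. Then $B_0(u)+\cL(u,0)\le2K-|u|$, so the supremum defining $X_0$ is attained with $|u|\le3K$. The second assertion of the Lemma now shows that $\cL(0,0)\ge X_0-C_K$. Hence $\cL(0,0)$ is bounded in probability.

Suppose next that $\xi\to0$. By Lemma \ref{lem:slep},
\[\Prob(\cL(0,0)\le x)\ge\Prob(\cL'(0,0)\le x),\]
and we need an approximate converse. Fix $x$ and $\epsilon$, and take $\delta$ and $K$ from Lemma \ref{lem:reg}. Let $\mathcal E$ be the event that
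\[B_0(u)\le\epsilon\quad(|u|\le\delta),\qquad B_0(u)\le x-K+2|u|\quad(|u|\ge\delta).\]
By Lemma \ref{lem:iid} and the invariance principle, $B_0$ converges on compact intervals to a two-sided Brownian motion. That motion satisfies these conditions, with room to spare, with positive probability. By (\ref{eq:W}), the chance that $B_0$ violates them somewhere in $|u|\ge R$ is $O(1/R)$. Therefore $\liminf\Prob(\mathcal E)>0$.

For a fixed initial profile $g$, write $X(g)$ and $X'(g)$ for the corresponding values of $X_0$ and $X_0'$. Put
\[d(g)=\E X'(g)-\E X(g)=\int\bigl\{\Prob(X(g)\le y)-\Prob(X'(g)\le y)\bigr\}\,dy.\]
The integrand is nonnegative by Lemma \ref{lem:slep}, and $\E\,d(h_0^0)\to0$ by (\ref{eq:key}). We can therefore choose fixed profiles $g=g_n$ for which $\mathcal E$ holds and $d(g)\to0$. Integrating over $[y,y+\epsilon]$ only, we see that
\[\Prob(X(g)\le y)\le\Prob(X'(g)\le y+\epsilon)+d(g)/\epsilon.\]

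On the event of Lemma \ref{lem:reg}, the inequality $\cL(0,0)\le x$ implies that $X(g)\le x+2\epsilon$. Moreover $X'(g)\ge\cL'(0,0)$ always. Consequently
\[\Prob(\cL(0,0)\le x)\le\Prob(\cL'(0,0)\le x+3\epsilon)+\epsilon+o(1).\]
The theorem of Baik, Deift and Johansson and the continuity of the Tracy--Widom distribution complete the proof. $\Box$

\section{Many runs}\label{sec:many}
We return to a fixed number $n$ of letters. Put $\alpha_N=4/((N+2)(N+3))$.

\begin{theorem}\label{thm:many}
Let $\mu(n,s)$ and $\sigma_N$ be given by (\ref{eq:mu}) and (\ref{eq:sigma}).
\begin{enumerate}
\item If $s/n^{1/5}\to\infty$ and $s/n\to0$, then
\[\frac{\ell(n,s)-\mu(n,s)}{(\pi/8)^{1/4}n^{1/8}s^{3/8}}\]
converges in distribution to the standard normal law.
\item If $s/n\to\alpha>0$, then $\ell(n,s)=\mu(n,s)+O_P(\sqrt n)$. If also $\alpha_N<\alpha<\alpha_{N-1}$ for some $N\ge1$, then $(\ell(n,s)-\mu(n,s))/(\sigma_N\sqrt n)$ converges in distribution to the standard normal law.
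\end{enumerate}
\end{theorem}

\subsection{Putting a price on the runs}
For integers $N\ge0$ define
\begin{eqnarray*}
F^N_{m,n}&=&\sup_{a\le b}\{L_{m,n}(a,b)-N(b-a)/2\},\\
G^N&=&\max_{j\in\Z}\{L_{0,n}(0,s+2j)-Nj\}.
\end{eqnarray*}
Both are convex functions of $N$, and $G^0=n$.

\begin{lemma}\label{lem:dual}
We have $\ell(n,s)=\min_{N\ge0}G^N$.
\end{lemma}
\noindent\textbf{Proof.} For $x\ge2$, apply Lemma \ref{lem:cross} to the points $-2\le0\le x-2\le x$. By periodicity, this gives $2\ell(n,x)\ge\ell(n,x+2)+\ell(n,x-2)$. So $\ell(n,s+2j)$ is a concave, nondecreasing, integer-valued function of $j$. Every $G^N$ is at least $\ell(n,s)$, and equality holds for $N=\ell(n,s+2)-\ell(n,s)$. $\Box$

\subsection{The limit law at a given price}
\begin{lemma}\label{lem:clt}
Let $N=N(n)\ge1$ satisfy $n/N^{5/2}\to\infty$, and put $\Sigma=\sigma_N\sqrt n$. Then $Z=(F^N_{0,n}-c_Nn)/\Sigma$ converges in distribution to the standard normal law. If moreover $N\to\infty$ and $J=N+o(\sqrt N)$, then
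\[F^J_{0,n}=c_Jn+\Sigma Z+o_P(\Sigma).\]
\end{lemma}
\noindent\textbf{Proof.} We omit the superscript $N$. Let $S(h)=\sup_\theta\{h(\theta)-N\theta/2\}$. For every profile $h$ we have $|\Psi(h)-S(h)|\le C\sqrt N$, by (\ref{eq:osc}). From (\ref{eq:evolve}) we have
\begin{equation}\label{eq:S}
F_{m,n}-\omega(h_m)\le S(h_n)-S(h_m)\le F_{m,n}.
\end{equation}
Take a stationary evolution, and write $\bar F=F-\E F$. By Theorem \ref{thm:mart} and (\ref{eq:osc}), for all $m<n$,
\begin{equation}\label{eq:FM}
\E F_{m,n}=c_N(n-m)+O(\sqrt N),\qquad\|M_n-M_m-\bar F_{m,n}\|_p\le C_p\sqrt N.
\end{equation}
In particular $\|\bar F_{m,n}\|_2=\sigma_N\sqrt{n-m}+O(\sqrt N)$.

Fix a large number $\kappa$. Cut the letters into $q=\lfloor n/\lambda\rfloor$ blocks of length $\lambda=\lceil\kappa N^{5/2}\rceil$, with a shorter block left over. Then $q\to\infty$. The variables $\Phi_i=\bar F_{(i-1)\lambda,\,i\lambda}$ are independent and identically distributed. The errors $M_{i\lambda}-M_{(i-1)\lambda}-\Phi_i$ are martingale differences, hence orthogonal. Since $\sigma_N^2$ is of order $N^{-3/2}$, it follows from (\ref{eq:FM}) that
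\begin{equation}\label{eq:blocks}
\Bigl\|F_{0,n}-c_Nn-\sum_{i=1}^q\Phi_i\Bigr\|_2\le C\sqrt{qN}+\sigma_N\sqrt\lambda+C\sqrt N\le(C\kappa^{-1/2}+o(1))\Sigma.
\end{equation}
Also $q\,\E\Phi_1^2/\Sigma^2=1+O(\kappa^{-1/2})+o(1)$.

We next bound the fourth moment of $\Phi_1$. For $t<\lambda$, the right half of (\ref{eq:S}) gives $M_\lambda-M_t\le\bar F_{t,\lambda}+C\sqrt N$, whatever the profile at time $t$ may be. Here $\bar F_{t,\lambda}$ is independent of the past. Given the past, $M_\lambda-M_t$ has mean zero, so its mean absolute value is twice the mean of its positive part. That is at most a number $\Lambda=C_\kappa\sqrt N$.

By Doob's inequality, starting from any stopping time, $M$ moves a distance $2\Lambda$ by time $\lambda$ with conditional probability at most $1/2$. Its steps are at most $1$, so
\[\Prob\bigl(|M_\lambda-M_0|\ge j(2\Lambda+1)\bigr)\le2^{-j}\qquad(j=1,2,\dots).\]
With (\ref{eq:FM}), this gives $\|\Phi_1\|_4\le C_\kappa\sqrt N$. Lyapunov's central limit theorem therefore applies to $\sum\Phi_i$. Letting $\kappa\to\infty$ in (\ref{eq:blocks}) proves the first assertion.

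For the second, keep the same blocks, and put $D=\lceil\sqrt N\rceil$. The function
\[f(J)=F^J_{0,\lambda}-\lambda\Bigl(c_N-\frac{2(J-N)}{(N+2)^2}\Bigr)\]
is convex in $J$. By (\ref{eq:FM}), and because $\lambda D^2/N^3\le C_\kappa\sqrt N$, we have $\|f(J)\|_2\le C_\kappa\sqrt N$ at the three points $J=N$ and $J=N\pm D$. Convexity then gives
\[\|f(J)-f(N)\|_2\le C_\kappa\sqrt N\,|J-N|/D\qquad(|J-N|\le D).\]
If $J=N+o(\sqrt N)$, the centered block variables for $J$ and for $N$ thus differ by $o(\sqrt N)$ in $L^2$. The blocks are independent, so the two sums differ by $o(\sqrt{qN})=o(\Sigma)$. Apply (\ref{eq:blocks}) to both $N$ and $J$, and let $\kappa\to\infty$. $\Box$

\subsection{Fixing the endpoints}
\begin{lemma}\label{lem:ends}
If $N=N(n)\ge1$ and $n/N^{5/2}\to\infty$, then
\[G^N=F^N_{0,n}+Ns/2+O_P(\sqrt N).\]
\end{lemma}
\noindent\textbf{Proof.} The inequality $G^N\le F^N_{0,n}+Ns/2$ follows from the definitions. Any interval can be lengthened by at most $4$ so that its left end lies in $2\Z$ and its right end in $s+2\Z$. The two sides therefore differ by at most $2N$. This settles the case of bounded $N$, and by passing to subsequences we may assume that $N\to\infty$.

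Let $m=\lfloor N^{5/2}\rfloor$. Start a stationary evolution at time $m$, from a profile independent of all the letters. Let $a^*$ attain the maximum in (\ref{eq:evolve}) for $b=s$. We may choose $a^*$ to be independent of $Y_1,\dots,Y_m$. By (\ref{eq:S}),
\begin{eqnarray*}
L_{m,n}(a^*,s)-N(s-a^*)/2&\ge&S(h_n)-\omega(h_n)-S(h_m)\\
&\ge&F^N_{m,n}-O_P(\sqrt N).
\end{eqnarray*}

Choose $j$ so that $s'=a^*+2j$ lies in $[4m/N^2,\,4m/N^2+2)$. Then $s'$ and $(ms')^{1/6}$ are both of order $\sqrt N$, and so is $m^{1/5}$. Theorem \ref{thm:few} holds along every sequence of such values $s'$, and hence uniformly among them. It gives
\begin{eqnarray*}
L_{0,m}(0,s')-Ns'/2&=&2\sqrt{ms'}-Ns'/2+O_P(\sqrt N)\\
&=&2m/N+O_P(\sqrt N)\ =\ F^N_{0,m}+O_P(\sqrt N),
\end{eqnarray*}
where the last step uses (\ref{eq:FM}). Joining the two paths, we have
\[G^N\ge L_{0,m}(0,s')+L_{m,n}(a^*,s)-Nj\ge F^N_{0,m}+F^N_{m,n}+Ns/2-O_P(\sqrt N).\]
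Finally, $F^N_{0,m}+F^N_{m,n}\ge F^N_{0,n}$. $\Box$

\subsection{Proof of Theorem \ref{thm:many}}
Write $\mu_J=c_Jn+Js/2$, so that $\mu(n,s)=\min_J\mu_J$ and $\mu_{J+1}-\mu_J=(s-\alpha_Jn)/2$.

Suppose first that $s/n\to\alpha>0$. We have $G^0=\mu_0$. For each fixed $J\ge1$, Lemmas \ref{lem:clt} and \ref{lem:ends} show that $(G^J-\mu_J)/(\sigma_J\sqrt n)$ is asymptotically standard normal. Since $G^J$ is convex in $J$, with probability tending to $1$ its minimum occurs at a minimizer of $c_J+J\alpha/2$. There are at most two of these, and $N$ is the only one when $\alpha_N<\alpha<\alpha_{N-1}$. By Lemma \ref{lem:dual}, this proves the second part.

For the first part, let $N$ minimize $\mu_J$. Then $N\sim2\sqrt{n/s}\to\infty$ and $n/N^{5/2}\to\infty$. Also
\[\Sigma^2=\sigma_N^2n\sim\sqrt{\pi/8}\;n^{1/4}s^{3/4}.\]
The two Lemmas give
\begin{equation}\label{eq:GJ}
G^J=\mu_J+\Sigma Z+o_P(\Sigma)
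\end{equation}
for every nonrandom sequence $J=N+o(\sqrt N)$, with the same variable $Z$. It remains to show that $\min_JG^J=G^N+o_P(\Sigma)$.

The second differences of $\mu_J$ near $N$ are asymptotic to $\gamma=4n/N^3$. Since $N$ is a minimizer, for $j=o(N)$ we have
\[(1-o(1))\,\gamma\binom j2\le\mu_{N\pm j}-\mu_N\le(1+o(1))\,\gamma\binom{j+1}2.\]
Fix $\epsilon>0$, and take $j=1+\lceil\sqrt{\epsilon\Sigma/\gamma}\,\rceil$. The ratio $\Sigma/\gamma$ is of order $N(N^{5/2}/n)^{1/2}$, so $j=o(\sqrt N)$. Also $\gamma\binom j2\ge\epsilon\Sigma/2$. By (\ref{eq:GJ}), with probability tending to $1$ both of $G^{N\pm j}$ exceed $G^N$. The minimum of $G^J$ then lies in the range $|J-N|<j$. After passing to a subsequence, there are two cases.
\begin{enumerate}
\item ($j$ is bounded) Apply (\ref{eq:GJ}) to each of the finitely many $J$ in this range. Since $\mu_J\ge\mu_N$, we get $\min_JG^J\ge G^N-o_P(\Sigma)$.
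\item ($j\to\infty$) Now $\gamma\binom{j+1}2\sim\epsilon\Sigma/2$. So $G^{N\pm j}\le G^N+\epsilon\Sigma$ with probability tending to $1$. Convexity then gives $G^J\ge G^N-\epsilon\Sigma$ throughout the range.
\end{enumerate}
Since $\epsilon$ is arbitrary, $\ell(n,s)=\mu(n,s)+\Sigma Z+o_P(\Sigma)$, as required. $\Box$

\section{Survey of the literature}\label{sec:surv}
The enumeration of permutations by runs goes back to Andr\'e \cite{an}. Canfield and Wilf \cite{cw} gave a formula for the number $P(n,s)$ of permutations with $s$ runs that is both exact and, for fixed $s$, asymptotic. In their notation, in which there is no charge for an initial descent,
\[n!\,\Prob(\ell(n,s)=n)=\sum_{j<s}P(n,j)+\tfrac12P(n,s)\qquad(n\ge2).\]
Wolfowitz \cite{wo} proved that the number of runs is asymptotically normal. Stanley \cite{st1} and Widom \cite{wi} treated the equivalent problem of the longest alternating subsequence. Its variance is asymptotic to $8n/45$. This agrees with our value $\sigma_1^2=2/45$, since a price of $1/2$ per run divides the variance by $4$.

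Subsequences with a bounded number of runs were introduced by Chung \cite{ch}, under the name $k$-unimodal. Steele \cite{steele} proved her conjecture that their expected maximum length is asymptotic to a multiple of $\sqrt n$. Stanley's survey \cite{st2} discusses these together with the increasing and alternating cases. Theorem \ref{thm:few} for $s=1$ is the theorem of \cite{bdj}, which we have used. For $s=2$ it also follows from known results. The longest unimodal subsequence is measured by the first row of a shifted tableau \cite{se}, and Matsumoto \cite{ma} found the limit law of that row.

The closest work on a related statistic is that of Lewis, Lyu, Pylyavskyy and Sen \cite{llps}, on the box-ball system of a random permutation. Their invariants concern concatenations of blocks that all run in the same direction, and they obtain first-order asymptotics for each fixed index. They use a particle system on a circle, in which each letter acts at a single point. Our Lemma \ref{lem:dual} is analogous to the duality between their rows and columns. In our problem each letter acts at two mirror points, and this is why Theorem \ref{thm:stat} is needed.

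Several of our tools are adapted from elsewhere. The passage from subsequences to particles is Hammersley's, as developed by Aldous and Diaconis \cite{ad}. The comparison of increments in Lemma \ref{lem:reg} follows Cator and Groeneboom \cite{cg2}. Lemma \ref{lem:slep} is a Poisson analogue of Slepian's inequality, and Lemma \ref{lem:round} is in the spirit of Hajek's theorem on evenly spaced sequences \cite{ha}. Martingale correctors like $\Psi$ were used for the periodic KPZ equation by Gu and Komorowski \cite{gk}, and by Dunlap, Gu and Komorowski \cite{dgk}.

Changes from Tracy--Widom to Gaussian behavior are known in other confined growth models. See Dey, Joseph and Peled \cite{djp} for increasing paths in a strip, and Baik and Liu \cite{bl1,bl2} for the exclusion process on a ring. The diffusion constant of the latter process was found by Derrida, Evans and Mukamel \cite{dem}. None of these models has reflected randomness. We expect that when $s/n^{1/5}$ tends to a positive constant, the limit law of $\ell(n,s)$ is described by the periodic directed landscape of Aggarwal, Corwin and Schmid \cite{acs}. We have not proved this.

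\begin{thebibliography}{99}
\bibitem{acs} A. Aggarwal, I. Corwin and D. Schmid, Periodic directed landscape, arXiv:2607.18104.
\bibitem{ad} D. Aldous and P. Diaconis, Hammersley's interacting particle process and longest increasing subsequences, \textit{Probab. Theory Related Fields} 103 (1995), 199--213.
\bibitem{an} D. Andr\'e, \'Etude sur les maxima, minima et s\'equences des permutations, \textit{Ann. Sci. \'Ecole Norm. Sup.} (3) 1 (1884), 121--134.
\bibitem{bdj} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, \textit{J. Amer. Math. Soc.} 12 (1999), 1119--1178.
\bibitem{bl1} J. Baik and Z. Liu, TASEP on a ring in sub-relaxation time scale, arXiv:1608.08263.
\bibitem{bl2} J. Baik and Z. Liu, Fluctuations of TASEP on a ring in relaxation time scale, arXiv:1605.07102.
\bibitem{cw} E. R. Canfield and H. S. Wilf, Counting permutations by their runs up and down, arXiv preprint, September 2006.
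\bibitem{cg1} E. Cator and P. Groeneboom, Hammersley's process with sources and sinks, \textit{Ann. Probab.} 33 (2005), 879--903.
\bibitem{cg2} E. Cator and P. Groeneboom, Second class particles and cube root asymptotics for Hammersley's process, \textit{Ann. Probab.} 34 (2006), 1273--1295.
\bibitem{ch} F. R. K. Chung, On unimodal subsequences, \textit{J. Combin. Theory Ser. A} 29 (1980), 267--279.
\bibitem{dem} B. Derrida, M. R. Evans and D. Mukamel, Exact diffusion constant for one-dimensional asymmetric exclusion models, \textit{J. Phys. A} 26 (1993), 4911--4918.
\bibitem{djp} P. Dey, M. Joseph and R. Peled, Longest increasing path within the critical strip, arXiv preprint, 2018.
\bibitem{dgk} A. Dunlap, Y. Gu and T. Komorowski, Fluctuation exponents of the KPZ equation on a large torus, arXiv:2111.03650.
\bibitem{gk} Y. Gu and T. Komorowski, KPZ on torus: Gaussian fluctuations, arXiv:2104.13540.
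\bibitem{ha} B. Hajek, Extremal splittings of point processes, \textit{Math. Oper. Res.} 10 (1985), 543--556.
\bibitem{lp} G. Last and M. Penrose, \textit{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{llps} J. Lewis, H. Lyu, P. Pylyavskyy and A. Sen, Scaling limit of soliton lengths in a multicolor box-ball system, arXiv:1911.04458.
\bibitem{ma} S. Matsumoto, Correlation functions of the shifted Schur measure, \textit{J. Math. Soc. Japan} 57 (2005), 619--637.
\bibitem{se} L. Serrano, The shifted plactic monoid, \textit{Math. Z.} 266 (2010), 363--392.
\bibitem{st1} R. P. Stanley, Longest alternating subsequences of permutations, arXiv:math/0511419.
\bibitem{st2} R. P. Stanley, Increasing and decreasing subsequences of permutations and their variants, arXiv:math/0512035.
\bibitem{steele} J. M. Steele, Long unimodal subsequences: a problem of F. R. K. Chung, \textit{Discrete Math.} 33 (1981), 223--225.
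\bibitem{wi} H. Widom, On the limiting distribution for the longest alternating sequence in a random permutation, arXiv:math/0511533.
\bibitem{wo} J. Wolfowitz, Asymptotic distribution of runs up and down, \textit{Ann. Math. Statist.} 15 (1944), 163--172.
\end{thebibliography}

\end{document}
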